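\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Contact structures that force entropy but not horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alves asked whether a Reeb flow in dimension at least $5$ must contain a horseshoe if its closed orbits have exponential homotopical growth. We show that the answer is negative, even when the growth is forced by the contact structure. In every odd dimension at least $7$ we construct a closed hypertight contact manifold on which all Reeb flows have exponential homotopical growth and positive topological entropy. For one real-analytic Reeb flow on this manifold every minimal set is a torus with a linear flow, so no subsystem is even semi-conjugate to a shift. The manifolds are built from units of number fields. A second argument gives examples without subsystems conjugate to a shift in every odd dimension at least $5$.
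\end{abstract}

\section{Introduction}

The purpose of this paper is to show that the chaos which contact topology forces on Reeb flows need not come from horseshoes once the dimension exceeds three.

\subsection{Basic definitions and history of the problem}

Let $(M,\xi)$ be a closed co-oriented contact manifold. A contact form $\lambda$ for $\xi$ determines its Reeb vector field $X_\lambda$ through $\lambda(X_\lambda)=1$ and $i_{X_\lambda}d\lambda=0$. The form is \emph{hypertight} if $X_\lambda$ has no contractible closed orbit. We write $N_\lambda(T)$ for the number of free homotopy classes that contain a closed orbit of period at most $T$. The Reeb flow has \emph{exponential homotopical growth} if $\liminf_{T\to\infty}\frac1T\log N_\lambda(T)>0$. Alves \cite[Theorem 1]{A} proved that for $C^1$ flows
\begin{equation}\label{alves}
h_{top}(X_\lambda)\ \geq\ \liminf_{T\to\infty}\tfrac1T\log N_\lambda(T).
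\end{equation}
He then used cylindrical contact homology to find contact structures all of whose Reeb flows have exponential homotopical growth.

Such structures \emph{force entropy}: every Reeb flow has $h_{top}>0$. The first examples were the cosphere bundles of Macarini and Schlenk \cite{MS}, and further ones appear in \cite{ACH,AM}. Recently Cristofaro-Gardiner and Edtmair \cite{CE} showed that every contact structure on a non-graph $3$-manifold forces entropy. Geiges, Hedicke and Sa\u{g}lam \cite{GHS} extended this to certain contact structures on graph manifolds.

In dimension three these results say much more than $h_{top}>0$. By Katok's theorem and its version for flows \cite{K,LS}, a smooth Reeb flow with positive entropy has a horseshoe and exponentially many hyperbolic closed orbits. The same theorem is the reason why barcode entropy equals topological entropy in this dimension; see \cite{CGGM}.

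In higher dimensions positive entropy alone is not enough. Herman \cite{He} found a minimal diffeomorphism with positive entropy, and \c{C}ineli \cite{C} found Hamiltonian diffeomorphisms whose entropy is invisible to the Floer homology of their periodic orbits. Forced entropy, however, is robust and is detected by Floer theory, so one could hope that it behaves better. Alves \cite[Question 1]{A} asked whether, in dimension at least $5$, exponential homotopical growth of a Reeb flow yields a compact invariant set on which the dynamics is conjugate to a shift.

We consider two notions of horseshoe for a flow $\phi$. Let $Y$ be a compact set with a homeomorphism $P:Y\to Y$. We assume that $P$ is either the restriction of some $\phi^t$ with $t>0$, or the first return map to $Y$ with a continuous positive return time. We call $Y$ a \emph{topological horseshoe} if an infinite transitive subshift of finite type, for instance a full shift, is a continuous factor of $P$. We call $Y$ a \emph{shift subsystem} if the factor map is a homeomorphism. Smale horseshoes give shift subsystems, and Alves's question concerns shift subsystems.

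\subsection{Main results}

\begin{theorem}\label{main}
For every $k\geq3$ there are a closed connected contact manifold $(M,\xi)$ of dimension $2k+1$, a hypertight real-analytic contact form $\lambda_0$ for $\xi$, and a constant $a>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every positive $C^2$ function $f$, the form $\lambda=f\lambda_0$ satisfies
\[
h_{top}(X_\lambda)\ \geq\ \liminf_{T\to\infty}\tfrac1T\log N_\lambda(T)\ \geq\ \frac{a}{\max f}.
\]
\item[(ii)] There is a real-analytic contact form $\lambda_1$ for $\xi$ such that every minimal set of its Reeb flow is an embedded torus on which the flow is conjugate to a linear one.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The Reeb flow of $\lambda_1$ has exponential homotopical growth and positive topological entropy. It has no topological horseshoe and no hyperbolic closed orbit.
\end{corollary}

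The conclusion thus fails under a stronger hypothesis than that of the question, since the growth holds for all Reeb flows of $\xi$. It also fails for the weaker notion of horseshoe. For shift subsystems a simpler argument is available, which includes dimension five.

\begin{theorem}\label{five}
Let $Q_0$ be a closed oriented hyperbolic manifold of dimension $n\geq2$, and let $Q=Q_0\times S^1$. Every Reeb flow on the cosphere bundle $S^*Q$ has exponential homotopical growth. For a residual set of smooth $S^1$-invariant contact forms on $S^*Q$, the Reeb flow has no shift subsystem.
\end{theorem}

Hence Alves's question has a negative answer in every odd dimension at least $5$. We do not know whether topological horseshoes can also be avoided in dimension $5$.

We describe the idea behind Theorem \ref{main}. Two units of a number field define a flat $T^k$-bundle over $T^2$, and $M$ is its fibrewise cosphere bundle. The tautological form is contact only along the fibres. We add a term coming from a fibrewise norm that is subharmonic along the flat leaves. The Reeb flow then moves the base point along the level curves of this norm.

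Many of these curves resemble large triangles. An orbit that runs once around such a triangle is displaced in the fibre by a vector exponentially long in the size of the triangle. This produces exponentially many homotopy classes, and holomorphic cylinders show that all Reeb flows must realise them. For the eigenvectors of the units, the level curves are instead lines of \emph{irrational} slope. On the corresponding tori we create a rest point of the motion in the base. Irrationality then prevents any minimal set from travelling.

Several ingredients have precedents. Dynamics on cotangent bundles of such solvmanifolds was studied by Bolsinov and Taimanov \cite{BT} and by Butler \cite{Bu}. Units of number fields were used in contact topology by Massot, Niederkr\"uger and Wendl \cite{MNW}. Our correction term is in the spirit of the perturbations of foliations in \cite{ET,Z}. The flows on $T^2$ in Section \ref{s3} are those of Arnold \cite{Ar}. Section \ref{s4} is a Morse--Bott version of the neck-stretching argument of \cite{HMS} and \cite[Theorem 2]{A}.

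\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s2} constructs the contact manifolds. Section \ref{s3} proves Theorem \ref{main}(ii). Section \ref{s4} gives a criterion for the existence of Reeb orbits in a homotopy class, and Section \ref{s5} uses it to prove Theorem \ref{main}(i). Theorem \ref{five} is proved in Section \ref{s6}. We end with open questions in Section \ref{s7}.

\section{Contact manifolds from units of number fields}\label{s2}

\subsection{The arithmetic data}

\begin{lemma}\label{data}
For every $k\geq3$ there exist
\begin{itemize}
\item a $k$-dimensional Euclidean space $V=E_1\oplus\dots\oplus E_r$ with $r\geq3$, and a lattice $L\subset V$,
\item vectors $\beta_1,\dots,\beta_r\in\R^2$,
\item a homomorphism $u\mapsto A_u$ from $\Z^2$ to $SL(V)$ preserving $L$, such that $A_u$ acts on $E_j$ as $e^{\beta_j\cdot u}$ times an orthogonal map,
\end{itemize}
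with the following properties.
\begin{enumerate}
\item[(a)] Any two of the $\beta_j$ are linearly independent, and $\beta_j\cdot u\neq0$ for all $j$ and all $u\in\Z^2\setminus\{0\}$.
\item[(b)] There are $\alpha_1,\alpha_2,\alpha_3>0$ with $\sum\alpha_i=1$ and $\sum\alpha_i\beta_i=0$. Moreover $L_0=L\cap V_0$ is a lattice in $V_0=E_1\oplus E_2\oplus E_3$.
\item[(c)] $|\beta_j|<|\beta_i|$ whenever $i\leq3<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=3,4,5$ let $K$ be the field defined by $t^3-3t+1$, $t^4-t-1$ or $t^5-t-1$ respectively. It has exactly three archimedean places $\iota_j:K\to E_j$, with $E_j=\R$ or $\mathbb C$, and no subfields other than $\Q$ and $K$. Let $L\subset V=E_1\oplus E_2\oplus E_3$ be its ring of integers.

By Dirichlet's theorem there are independent units $\eta_1,\eta_2$, which we take to be squares. Let $A_u$ be multiplication by $\eta=\eta_1^{u_1}\eta_2^{u_2}$, and put $\beta_j=(\log|\iota_j\eta_1|,\log|\iota_j\eta_2|)$. These vectors span $\R^2$ and satisfy $\sum(\dim E_j)\beta_j=0$. This gives (b) and pairwise independence. Suppose $|\iota_j\eta|=1$ and $\eta\neq\pm1$. Then $\iota_j\eta$ is not real, so $\Q(\eta+\eta^{-1})$ has index two in $\Q(\eta)=K$. This is impossible, which proves (a).

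For $k\geq6$ take the direct sum of the cubic example and the analogous data of a totally real field $K'$ of degree $k-3$. We have to choose two squares of units of $K'$. Pairwise independence of all the $\beta_j$ means that a certain non-zero polynomial does not vanish on the logarithmic embeddings of these two units. Lattices are Zariski dense, so such a choice exists. The second part of (a) follows as before. Finally, replacing $\eta_1,\eta_2$ by their $N$-th powers, with $N$ large, gives (c).
\end{proof}

\subsection{The contact form and its Reeb flows}

The group $\Gamma=L\rtimes\Z^2$ acts on $\widetilde X=\R^2\times V\times(V\setminus\{0\})$ by
\[
(l,u)\cdot(x,q,p)=(x+u,\ A_uq+l,\ (A_u^{T})^{-1}p).
\]
Write $p_j,q_j$ for the components in $E_j$. The symbols $\nabla$ and $\Delta$ refer to the variable $x$, and $(b_1,b_2)^\perp=(-b_2,b_1)$. The function and the $1$-form
\[
F(x,p)=\Big(\sum_j e^{2\beta_j\cdot x}|p_j|^2\Big)^{1/2},\qquad
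\Lambda=p\cdot dq+(\nabla F)^\perp\cdot dx
\]
are real-analytic, $\Gamma$-invariant, and homogeneous of degree one in $p$. Put
\[
w_j=\frac{e^{2\beta_j\cdot x}|p_j|^2}{F^2},\qquad b=\sum_j w_j\beta_j,\qquad D_0=\sum_{i,j}w_iw_j|\beta_i-\beta_j|^2 .
\]
Then $\sum w_j=1$, and differentiation gives
\begin{equation}\label{der}
\nabla\log F=b,\qquad \nabla w_j=2w_j(\beta_j-b),\qquad \Delta\log F=D_0 .
\end{equation}
Since $D_0=2\sum w_j|\beta_j|^2-2|b|^2\geq0$, we obtain
\[
D:=\Delta F/F=D_0+|b|^2\ \geq\ \sum_j w_j|\beta_j|^2>0 .
\]

Let $\omega=d\Lambda$. A non-zero term of $\omega^{k+1}$ must contain every component of $dq$. Hence
\[
\omega^{k+1}=(k+1)\,\Delta F\,(dp\wedge dq)^k\wedge dx_1\wedge dx_2 ,
\]
so $\omega$ is symplectic. Its Liouville vector field is $p\cdot\partial_p$. Consequently
\[
M=\{F=1\}/\Gamma,\qquad \lambda_0=\Lambda|_M,\qquad \xi=\ker\lambda_0
\]
is a closed connected contact manifold of dimension $2k+1$. As $k\geq3$, the hypersurface $\{F=1\}$ is simply connected and $\pi_1(M)=\Gamma$.

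Let $H(x,p)$ be positive, $\Gamma$-invariant and homogeneous of degree one in $p$. Radial projection identifies the Reeb flow of $(F/H)\lambda_0$ with the flow of $X_H$ on $\{H=1\}/\Gamma$, where $i_{X_H}\omega=-dH$. Comparing the coefficients of $dq$, $dx$ and $dp$ in this equation gives
\begin{equation}\label{ham}
\dot p=0,\qquad \dot x=\frac{(\nabla H)^\perp}{\Delta F},\qquad
\dot q=\partial_pH-\frac{\nabla H\cdot\nabla(\partial_pF)}{\Delta F}.
\end{equation}
The right-hand sides do not depend on $q$. For $p\neq0$ and a point or closed orbit $\Sigma\subset\R^2$ of the equation for $x$ in $\{H(\cdot,p)=1\}$, the torus $\Sigma\times(V/L)\times\{p\}$ is invariant. It embeds in $M$, because $\Z^2$ acts freely on $V\setminus\{0\}$ by (a). The flow on it is a translation flow or the suspension of a translation, so it is conjugate to a linear flow.

For $H=F$, on $\{F=1\}$, the equations become
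\begin{equation}\label{flow0}
\dot x=\frac{b^\perp}{D},\qquad \dot q_j=h_j\,e^{2\beta_j\cdot x}p_j,\qquad
h_j=\frac2D\sum_i w_i\,\beta_i\cdot(\beta_i-\beta_j).
\end{equation}
In particular $p_j\cdot\dot q_j=w_jh_j$. For any set of indices $S$ this yields
\begin{equation}\label{pos}
D\sum_{j\in S}p_j\cdot\dot q_j=\sum_{i,j\in S}w_iw_j|\beta_i-\beta_j|^2
+2\sum_{i\notin S,\ j\in S}w_iw_j\,\beta_i\cdot(\beta_i-\beta_j).
\end{equation}

\begin{lemma}\label{hyper}
The form $\lambda_0$ is hypertight.
\end{lemma}

\begin{proof}
A contractible closed orbit lifts to a closed orbit in $\widetilde X$. Taking all indices in \eqref{pos} gives $p\cdot\dot q=D_0/D\geq0$, so $D_0$ vanishes along the lift. Hence $p$ lies in a single $E_j$. Then $\dot x=\beta_j^\perp/|\beta_j|^2$, and the lift is not closed.
\end{proof}

\section{A Reeb flow whose minimal sets are tori}\label{s3}

Let $g(x)=R(\sin2\pi x_1+\sin2\pi x_2)$, where $2\pi R\geq\max_j|\beta_j|$. Then each of the vector fields $\nabla g+\beta_j$ has a zero. We define
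\[
\lambda_1=e^{-g}\lambda_0,
\]
which corresponds to the Hamiltonian $H=e^gF$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $Z$ be a minimal set, and let $(x(t),q(t),p)$ be a lift to $\{H=1\}$ of an orbit in $Z$.

\textbf{Step 1:} $x(t)$ is bounded for $t\geq0$.

Suppose instead that $|x(t_n)|\to\infty$. We may assume that the weights $w_j$ converge along $t_n$. On $\{H=1\}$ the function $F=e^{-g}$ is bounded above and below. So if $w_j$ has a non-zero limit, then $\beta_j\cdot x(t_n)$ is bounded. By (a) this cannot happen for two indices. Therefore $Z$ meets one of the closed invariant sets $M_j=\{p\in E_j\}$, and by minimality $Z\subset M_j$.

On $M_j$ we have $F=e^{\beta_j\cdot x}|p|$, and \eqref{ham} reads
\[
\dot x=e^{g}\,|\beta_j|^{-2}\,(\nabla g+\beta_j)^\perp .
\]
This is a vector field on $\R^2/\Z^2$, and $Z$ projects onto one of its minimal sets. By Schwartz's theorem \cite{S}, a minimal set of a smooth flow on a torus is a point, a closed orbit or the whole torus. The last case is excluded because the field has a zero.

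The function $g(x)+\beta_j\cdot x$ is constant along lifted orbits. Hence the class $u\in\Z^2$ of a closed orbit satisfies $\beta_j\cdot u=0$, and $u=0$ by (a). In both remaining cases $x(t)$ is therefore bounded, a contradiction.

\textbf{Step 2:} $Z$ is a torus.

By the Poincar\'e--Bendixson theorem, the $\omega$-limit set of $x(t)$ in the plane contains a rest point or a closed orbit $\Sigma$. Thus $Z$ meets the invariant torus $\Sigma\times(V/L)\times\{p\}$, and so is contained in it. The flow there is conjugate to a linear flow, whose minimal sets are subtori with linear flows.
\end{proof}

\section{Holomorphic cylinders and Reeb orbits in a given class}\label{s4}

In this section $\lambda_0$ is any smooth hypertight contact form on a closed manifold $M$. We assume that $\det_{\mathbb C}\xi$ is trivial, and fix a trivialization in which all indices are computed.

A \emph{Morse--Bott family} of period $T$ is a closed connected submanifold $S$, filled with orbits of period $T$, such that $TS=\ker(d\phi^T-1)$ along $S$ and $d\lambda_0|_S$ has constant rank. We denote by $\mu_-(S)$ the Conley--Zehnder index of the linearised flow along one of its orbits, perturbed by a small negative rotation. This index of a symplectic path $\Psi$ is unchanged by homotopies during which the $1$-eigenspace of the endpoint has constant dimension. It increases by $2d$ when $\Psi$ is multiplied by a loop of degree $d$.

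We use the compactness theorem of \cite{BEHWZ}, generic transversality for somewhere injective curves \cite{D}, and the Fredholm theory for Morse--Bott ends in \cite{Bo} and \cite[Section 3]{W}. Consider a cylinder in $(0,\infty)\times M$ whose positive end is constrained to a given orbit of $S$ and whose negative end is free to move in $S'$. By \cite{W}, its moduli space has virtual dimension
\begin{equation}\label{ind}
\mu_-(S)-\mu_-(S').
\end{equation}

\begin{proposition}\label{exist}
Let $0<c<C$. Let $\rho$ be a primitive free homotopy class containing a Morse--Bott family $S$ of period $T$. Assume that each closed orbit in $\rho$ of period at most $CT/c$ lies either in $S$, or in a Morse--Bott family $S'$ of period greater than $T$ with $\mu_-(S')\geq\mu_-(S)+2$. Then for every $C^2$ function $f$ with $c<f<C$, the form $f\lambda_0$ has a closed Reeb orbit in $\rho$ of period at most $CT$.
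\end{proposition}

\begin{proof}
On $((0,\infty)\times M,d(r\lambda_0))$ fix a cylindrical almost complex structure $J_0$ adapted to $\lambda_0$. Let $\mathcal J$ be the space of compatible almost complex structures that equal $J_0$ outside $[c,C]\times M$. Fix an orbit $\gamma\subset S$. For $J\in\mathcal J$ let $\mathcal M(J)$ be the space of unparametrised finite energy cylinders with positive end $\gamma$ and negative end in $S$. It has virtual dimension zero.

Since $\rho$ is primitive, every cylinder with positive end $\gamma$ is somewhere injective. Every such cylinder also crosses each collar $[C-\epsilon,C]\times M$. Transversality can therefore be achieved by perturbing $J$ in this collar.

\textbf{Step 1:} $\mathcal M(J_0)$ is one regular point.

A cylinder in $\mathcal M(J_0)$ has zero $d\lambda_0$-area, so it is the trivial cylinder over $\gamma$. Constraining the positive end and freeing the negative one amounts to using the same exponential weight at both ends. The normal Cauchy--Riemann operator is then conjugate to the translation invariant operator $\partial_s-(\mathbf A+\delta)$, where $\mathbf A$ is the asymptotic operator of $\gamma$ and $\delta>0$ is small. As $\mathbf A+\delta$ is invertible, this is an isomorphism.

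\textbf{Step 2:} $\mathcal M(J)\neq\emptyset$ for generic $J\in\mathcal J$.

Join $J_0$ to $J$ by a generic path $J_s$. The union of the spaces $\mathcal M(J_s)$ is a $1$-manifold with boundary $\mathcal M(J_0)\sqcup\mathcal M(J)$. We show that it is compact.

A finite energy plane would produce a contractible orbit \cite{Ho}, so there is no bubbling. Cylinders can thus break only along orbits in $\rho$, and by Stokes' theorem these have period at most $CT/c$. All of them are Morse--Bott by hypothesis. The proof of the compactness theorem needs this condition only for the orbits at which breaking can occur. A limit is therefore a chain of cylinders, one of which is $J_s$-holomorphic for some $s$, while the others lie in symplectization levels above or below it.

The period does not increase as one descends a symplectization level, and $T$ is the least period in $\rho$. So the upper levels are trivial, and the $J_s$-holomorphic cylinder has positive end $\gamma$. If its negative end were in a family $S'\neq S$, its virtual dimension \eqref{ind} would be at most $-2$. Such cylinders do not occur along a generic path. Hence its negative end is in $S$, and the lower levels are trivial too.

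The $1$-manifold is therefore compact. By Step 1, $\mathcal M(J)$ has an odd number of points.

\textbf{Step 3:} Stretching the neck.

Assume first that $\lambda=f\lambda_0$ is smooth and non-degenerate. Choose $J_n\in\mathcal J$ that stretch the neck along the hypersurface $\{r=f\}$, whose induced contact form is $\lambda$. After perturbations in a fixed collar above the neck, which tend to zero as $n\to\infty$, Step 2 provides cylinders in $\mathcal M(J_n)$.

A subsequence converges to a holomorphic building of genus zero with two outer ends. Each breaking orbit is either contractible or freely homotopic to $\gamma$, so the compactness theorem applies as before. The chain of components joining the two outer ends crosses the neck. It does so along a closed orbit of $\lambda$ in the class $\rho$. By Stokes' theorem this orbit has period at most $CT$.

In general, approximate $f$ in $C^2$ by smooth functions defining non-degenerate forms. The resulting orbits have a convergent subsequence by the Arzel\`a--Ascoli theorem, and the limit is the required orbit.
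\end{proof}

\section{Exponential homotopical growth}\label{s5}

We return to the manifold of Section \ref{s2} and the flow \eqref{flow0} of $\lambda_0$.

\subsection{The action function}

Suppose that $p_1,p_2,p_3\neq0$. By (b), the convex function $F(\cdot,p)$ is proper. If its minimum is less than $1$, then $\Sigma_p=\{x:F(x,p)=1\}$ is a smooth convex closed curve, which $x(t)$ traverses counterclockwise. On the open set of such $p$ we define
\[
I(p)=\oint_{\Sigma_p}(\nabla F)^\perp\cdot dx=\int_{\{F(\cdot,p)\leq1\}}\Delta F\,dx .
\]
We differentiate the second integral, and use $dt=\Delta F\,ds/|\nabla F|$ together with \eqref{ham}. This gives
\[
\partial_pI=\oint\partial_p(\nabla F)^\perp\cdot\dot x\,dt-\oint\partial_pF\,dt=-\oint\dot q\,dt .
\]
A ray from a point inside $\Sigma_p$ defines a local section of the flow with coordinates $(q,p)$. Its return map and return time are
\begin{equation}\label{return}
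(q,p)\longmapsto(q-\partial_pI(p),\,p),\qquad t_p=\int\Lambda=I(p)-p\cdot\partial_pI(p).
\end{equation}

For $p\in V_0$, the function $I$ depends on a single variable. Put
\[
\tau(p)=-\sum_{i\leq3}\alpha_i\log|p_i|,\qquad
\ell(x)=\frac12\log\sum_{i\leq3}e^{2\beta_i\cdot x},\qquad
\Phi(\tau)=\int_{\{\ell\leq\tau\}}\Delta\ell\,dx .
\]
By (b) there is $x_0\in\R^2$ with $\beta_i\cdot x_0=\log|p_i|+\tau(p)$ for $i\leq3$. Then $\log F(x,p)=\ell(x+x_0)-\tau(p)$. Since $\nabla F=\nabla\log F$ along $\Sigma_p$, we get
\begin{equation}\label{Iphi}
I(p)=\Phi(\tau(p)),\qquad -\partial_{p_i}I=\alpha_i\Phi'(\tau)\frac{p_i}{|p_i|^2}\quad(i\leq3),\qquad t_p=\Phi(\tau)+\Phi'(\tau).
\end{equation}

\begin{lemma}\label{asym}
There is $\kappa>0$ such that $\Phi'(\tau)\to\kappa$ and $\Phi''(\tau)\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
We use \eqref{der} with $|p_1|=|p_2|=|p_3|=1$, so that $\nabla\ell=b$ and $\Delta\ell=D_0$. The coarea formula and the divergence theorem give
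\[
\Phi'(\tau)=\oint_{\ell=\tau}\psi_1\,ds,\qquad \Phi''(\tau)=\oint_{\ell=\tau}\psi_2\,ds,
\]
where
\[
\psi_1=\frac{D_0}{|b|},\qquad\psi_2=\frac1{|b|}\operatorname{div}\Big(\frac{D_0\,b}{|b|^2}\Big).
\]
By \eqref{der}, both are smooth functions of $w=(w_1,w_2,w_3)$ on the closed simplex minus the point $(\alpha_1,\alpha_2,\alpha_3)$, where $b=0$. Both vanish at the vertices, since $D_0$ and all $\nabla w_i$ do.

Cut the curve $\{\ell=\tau\}$ into three arcs according to which weight is smallest, and consider the arc where this is $w_3$. There $w_3\leq\prod w_i^{\alpha_i}=e^{-2\tau}$. So for large $\tau$ the vector $b$ is close to the segment from $\beta_1$ to $\beta_2$, and the line through this segment misses the origin. Hence the function $y=\log(w_1/w_2)=2(\beta_1-\beta_2)\cdot x$ satisfies
\[
\Big|\frac{dy}{ds}\Big|=\frac{2\,|(\beta_1-\beta_2)\cdot b^\perp|}{|b|}\geq\text{const}>0 .
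\]
We use $y$ as a parameter on the arc. As $\tau\to\infty$ its range exhausts $\R$, and for fixed $y$ the weights tend to $(e^y,1,0)/(1+e^y)$. Moreover
\[
|\psi_1|+|\psi_2|\leq\text{const}\cdot\min(w_1,w_2)\leq\text{const}\cdot e^{-|y|}.
\]
By dominated convergence, $\Phi'$ and $\Phi''$ have finite limits. The first is positive, since $\psi_1>0$ on the open edges of the simplex. The second must be zero, since $\Phi'$ converges.
\end{proof}

Fix $\tau_0>\min\ell$ such that $\Phi'>0$ and $\Phi'+\Phi''>0$ on $[\tau_0,\infty)$. Let $\mathcal P$ be the set of $p\in V_0$ with $p_1,p_2,p_3\neq0$ and $\tau(p)>\tau_0$. For $v\in V_0$ with $v_1,v_2,v_3\neq0$ put
\[
\nu(v)=\sum_{i\leq3}\alpha_i\log|v_i| .
\]
Let $m\geq1$. By \eqref{Iphi}, for $p\in\mathcal P$ the equation $v=-m\,\partial_pI(p)$ is equivalent to
\begin{equation}\label{solve}
p_i=m\,\alpha_i\Phi'(\tau)\frac{v_i}{|v_i|^2},\qquad
\tau+\log\Phi'(\tau)=\nu(v)-\log m-\sum_{i\leq3}\alpha_i\log\alpha_i ,
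\end{equation}
where $\tau=\tau(p)$. The function $\tau+\log\Phi'(\tau)$ has positive derivative on $[\tau_0,\infty)$. So there is at most one solution $p$ for each $m$, and it depends smoothly on $v$. The solutions for different $m$ lie on a common ray.

\subsection{Periodic tori and their indices}

Let $\mathcal T_p=\Sigma_p\times(V/L)\times\{p\}\subset M$. The vectors $\partial_q$ and $\partial_{x_1}$ span an oriented $\Gamma$-invariant Lagrangian distribution on $\widetilde X$. It trivializes the determinant of the tangent bundle. The $\omega$-complement of $\xi$ is framed by the Liouville and Reeb fields, so we also obtain a trivialization of $\det_{\mathbb C}\xi$.

\begin{lemma}\label{index}
Let $p\in\mathcal P$, and suppose that $-m\,\partial_pI(p)\in L$ with $m\geq1$. Then $\mathcal T_p$ is a Morse--Bott family of period $mt_p$, and
\[
\mu_-(\mathcal T_p)=2m+\mu_0(p),
\]
where $\mu_0$ does not depend on $m$ and is locally constant on $\mathcal P$.
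\end{lemma}

\begin{proof}
We first show that the Hessian of $I$, as a function on $V$, is invertible at each point of $\mathcal P$. Since $I$ depends only on the norms $|p_j|$, the Hessian is block diagonal for $V=V_0\oplus E_4\oplus\dots\oplus E_r$. On $V_0$ it is invertible, because \eqref{solve} gives a smooth inverse of $-\partial_pI$. On $E_j$ with $j\geq4$ it is the scalar $-\oint h_je^{2\beta_j\cdot x}dt$, by \eqref{flow0}. This is negative: for $p\in V_0$ only $w_1,w_2,w_3$ are non-zero, so $h_j>0$ by (c).

By \eqref{return}, the $m$-th linearised return map therefore fixes exactly the vectors with $dp=0$. Also $\omega$ vanishes on $\mathcal T_p$. So the family is Morse--Bott.

For any $p\in\mathcal P$, choose a symplectic trivialization of $\xi|_{\mathcal T_p}$ that is invariant under translations in $q$ and compatible with the trivialization of the determinant. Locally this can be done continuously in $p$. The linearised flow becomes a path $\Psi(t)$ in $Sp(2k)$ with $\Psi(t+t_p)=\Psi(t)\Psi(t_p)$. By \eqref{return}, $\Psi(t_p)=1+N$, where $N^2=0$ and $\ker N$ is the $k$-dimensional space $T\mathcal T_p\cap\xi$. Hence
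\[
\Psi(t)=G(t)\,(1+tN/t_p)
\]
with $G$ a symplectic loop of period $t_p$. The index over $m$ turns equals $2m\deg G$ plus the index of the path $1+sN$, $0\leq s\leq m$. The endpoint of the latter path has constant nullity, so its index is independent of $m$ and locally constant in $p$.

It remains to show that $\deg G=1$. The number $2\deg G$ is the Maslov index of the loop $G(t)\ker N=T\mathcal T_p\cap\xi$. Adding the Reeb direction, it is the Maslov index of $T\mathcal T_p=\operatorname{span}(\partial_q,\dot x)$ relative to $\operatorname{span}(\partial_q,\partial_{x_1})$. Reduce both by the isotropic subspace spanned by the $\partial_q$. We obtain the tangent line of $\Sigma_p$ in the plane with the positive form $\Delta F\,dx_1\wedge dx_2$. This line makes one full counterclockwise turn, so the Maslov index is $2$.
\end{proof}

Let $v\in L_0$ be a primitive vector with $v_1,v_2,v_3\neq0$, and let $\rho_v$ be its conjugacy class in $\Gamma=\pi_1(M)$. This class is primitive, since any root of $v$ in $\Gamma$ lies in $L$. If $\nu(v)$ is large, then \eqref{solve} with $m=1$ has a solution $p(v)\in\mathcal P$, and $\tau(p(v))=\nu(v)+O(1)$. We obtain a Morse--Bott family $S_v=\mathcal T_{p(v)}$ in $\rho_v$. By Lemma \ref{asym} its period is
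\begin{equation}\label{period}
T_v=(\kappa+o(1))\,\nu(v)\qquad\text{as }\nu(v)\to\infty .
\end{equation}

\begin{proposition}\label{class}
Let $B>1$. If $\nu(v)$ is large enough in terms of $B$, then every closed orbit of $\lambda_0$ in $\rho_v$ of period at most $BT_v$ lies either in $S_v$, or in a Morse--Bott family $S'$ of period greater than $T_v$ with $\mu_-(S')\geq\mu_-(S_v)+2$.
\end{proposition}

\begin{proof}
Let the orbit have period $T'\leq BT_v$. Choose a lift with $x(T')=x(0)$ and $q(T')=q(0)+v$. By \eqref{flow0}, each $v_j$ is a real multiple of $p_j$. In particular $p_1,p_2,p_3\neq0$.

Apply \eqref{pos} to the set of indices $j\geq4$. By (c), the right-hand side is positive unless $p_j=0$ for all $j\geq4$. The sum $\sum_{j\geq4}p_j\cdot\dot q_j$ has integral $\sum_{j\geq4}p_j\cdot v_j=0$ over the orbit. Therefore $p\in V_0$.

The functions $p_i\cdot\dot q_i=w_ih_i$ are bounded on $M$, say by $C_0$. Hence $|p_i|\,|v_i|=|p_i\cdot v_i|\leq C_0T'$ for $i\leq3$, and
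\[
\tau(p)\ \geq\ \nu(v)-\log(C_0BT_v)=(1-o(1))\,\nu(v).
\]
So $p\in\mathcal P$ when $\nu(v)$ is large. The orbit runs $m\geq1$ times around $\Sigma_p$, and $p$ solves \eqref{solve}.

If $m=1$, then $p=p(v)$ and the orbit lies in $S_v$. If $m\geq2$, then
\[
T'=m\,\big(\Phi(\tau)+\Phi'(\tau)\big)\geq(2\kappa-o(1))\,\nu(v)>T_v .
\]
The points $p$ and $p(v)$ lie on a common ray, and the segment between them lies in $\mathcal P$. Lemma \ref{index} then gives $\mu_-(\mathcal T_p)=\mu_-(S_v)+2(m-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Choose $0<c<\min f$ and $C>\max f$. By Lemma \ref{hyper}, and Proposition \ref{class} with $B=C/c$, Proposition \ref{exist} applies to $\rho_v$ whenever $\nu(v)$ is large. So $\lambda=f\lambda_0$ has a closed orbit in $\rho_v$ of period at most $CT_v$.

We now count these classes. The conjugates of $v$ are the vectors $A_uv$, and $A_u$ changes $\log(|v_i|/|v_j|)$ by $(\beta_i-\beta_j)\cdot u$. The differences $\beta_i-\beta_j$ with $i,j\leq3$ span $\R^2$. Hence, for small $\epsilon>0$, no two distinct lattice points of the open cone
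\[
\mathcal C=\big\{v\in V_0:\ v_1,v_2,v_3\neq0,\ \big|\log(|v_i|/|v_j|)\big|<\epsilon\ \text{ for } i,j\leq3\big\}
\]
are conjugate. On $\mathcal C$ we have $\nu(v)=\log|v|+O(1)$. Primitive vectors have positive density in $L_0\cap\mathcal C$, and $\dim V_0\geq3$. So for large $s$, at least $\text{const}\cdot e^{3s}$ of them satisfy $\nu(v)\leq s$. By \eqref{period},
\[
\liminf_{T\to\infty}\tfrac1T\log N_\lambda(T)\geq\frac{3}{\kappa C}.
\]
Letting $C\to\max f$ and using \eqref{alves}, we obtain the claim with $a=3/\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The growth and the positivity of the entropy follow from Theorem \ref{main}(i).

Suppose that $(Y,P)$ is a topological horseshoe with factor map $\pi$. Some power of the subshift contains a full shift. By \cite{HK}, the subshift therefore has a minimal subset $\Omega$ of positive entropy. Let $Y_0\subset\pi^{-1}(\Omega)$ be a minimal set of $P$. Then $\pi(Y_0)=\Omega$, so $P|_{Y_0}$ has positive entropy.

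The union $Z$ of the flow lines through $Y_0$ is compact and minimal for the flow. The flow on $Z$ has positive entropy. This is clear if $P=\phi^t$. If $P$ is a first return map, then $Z$ is a suspension of $P|_{Y_0}$, and the claim follows from Abramov's formula. But linear flows on tori have zero entropy, which contradicts Theorem \ref{main}(ii).

Finally, by Section \ref{s3}, each closed orbit lies in an invariant torus of dimension at least $3$ with a linear flow. All orbits on that torus are then closed with the same period, so none is hyperbolic.
\end{proof}

\section{Shift subsystems in dimension five and higher}\label{s6}

\begin{proof}[Proof of Theorem \ref{five}]
\textbf{Step 1:} Growth.

Let $\lambda_0$ be the contact form of the product metric on $Q=Q_0\times\R/\Z$. It is hypertight. The vertical distribution trivializes $\det_{\mathbb C}\xi$, and $\pi_1(S^*Q)=\pi_1(Q)$. For a prime closed geodesic $\gamma$ of $Q_0$, the closed geodesics of $Q$ homotopic to $\gamma\times\{0\}$ are the curves $\gamma\times\{\theta\}$. They form one Morse--Bott family, since the linearised return map is the sum of a hyperbolic map and a non-trivial shear.

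By Proposition \ref{exist}, every form $f\lambda_0$ has a closed orbit in this class of period at most $2\max f\cdot\operatorname{length}(\gamma)$. The number of prime closed geodesics of $Q_0$ grows exponentially with their length \cite{Ma}. This proves the first assertion.

\textbf{Step 2:} A genericity statement.

Invariant contact forms correspond to positive $S^1$-invariant functions $H$ on $T^*Q\setminus Q$ that are homogeneous of degree one. The momentum $\mu$ of the circle action is a first integral of $X_H$. Call an orbit in $\{H=1\}$ \emph{vertical} if it is an orbit of the circle action. Its period is then $|\mu|$. Along all other orbits $X_H$ and $X_\mu$ are independent. We claim that for a residual set of $H$, any two non-vertical closed orbits with the same value of $\mu$ differ by the circle action.

A non-vertical closed orbit through $z$ projects to a closed orbit of the flow on the quotient by $S^1$. If $T$ is the prime period of the projection, then $\phi^T(z)$ is the rotation of $z$ by some $\theta\in\Q/\Z$. Fix $\theta_1,\theta_2\in\Q/\Z$. Call $(H,z_1,T_1,z_2,T_2)$ \emph{exceptional} if it describes two such orbits with angles $\theta_1,\theta_2$, equal momenta, and distinct projections. The exceptional tuples form a separable metrizable space. It therefore suffices to show that each has a neighbourhood whose image in the space of Hamiltonians is nowhere dense.

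Take a small $S^1$-invariant hypersurface through $z_j$ transverse to $X_H$. For $H'$ near $H$ it has coordinates $(H',\mu,u_j,\theta)$, where $u_j\in\R^{2n-2}$ is invariant and $\theta$ is the angle. On $\{H'=1\}$ the return map has the form $(\mu,u_j,\theta)\mapsto(\mu,u_j',\theta+\vartheta_j)$. Put
\[
G_j(H',\mu,u_j)=(u_j'-u_j,\ \vartheta_j-\theta_j)\in\R^{2n-1}.
\]
Nearby exceptional tuples give solutions of $G_1=G_2=0$. These are $4n-2$ equations in the $4n-3$ unknowns $(\mu,u_1,u_2)$.

We show that the derivative of $(G_1,G_2)$ with respect to $H'$ is onto. The two orbits project to disjoint embedded circles in $S^*Q/S^1$. Let $h$ be an invariant homogeneous function that vanishes along the $j$-th orbit and is supported over a small neighbourhood of a short arc of its projection, away from the section and from the other orbit. Along this arc, $dh$ may be prescribed freely among the covectors that annihilate $X_H$, $X_\mu$ and the Liouville field. Thus $X_h$ may be prescribed freely in the bundle
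\[
\mathcal N=\ker dH\cap\ker d\mu\cap\ker\lambda_{can}.
\]
The bundle $\mathcal N$ is invariant under the flow, and is a complement of $X_H$ in $\ker dH\cap\ker d\mu$. Under the perturbation $h$, the endpoint of the orbit moves to first order by $\int_0^{T_j}d\phi^{T_j-t}X_h\,dt$, which can be any vector of $\mathcal N$. So $G_j$ can be moved in any direction while the other map is unchanged.

Hence there is a finite-dimensional space $E$ of perturbations with the following property. For all $H'$ near $H$, the map $(G_1,G_2)(H'+h,\mu,u_1,u_2)$ is a submersion for small $h\in E$ and for $(\mu,u_1,u_2)$ near a fixed compact neighbourhood $U$ of the given solution. Its zero set has dimension $\dim E-1$. So for almost all small $h$, the Hamiltonian $H'+h$ has no solution in $U$. Having a solution in $U$ is a closed condition. It therefore defines a nowhere dense set of Hamiltonians near $H$, which proves the claim.

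\textbf{Step 3:} End of the proof.

For $H$ as in Step 2, the prime periods of the closed orbits in a given level of $\mu$ take at most two values. A shift subsystem $(Y,P)$ has a dense orbit, so it lies in one level of $\mu$. It follows that the minimal periods of the periodic points of $P$ are bounded. Indeed, if $P=\phi^t$, they are determined by the prime periods of the flow lines. If $P$ is a first return map, they are bounded because the return time is bounded below. But an infinite transitive subshift of finite type has periodic points of arbitrarily large minimal period. This contradiction finishes the proof.
\end{proof}

\section{Conclusion}\label{s7}

Theorem \ref{main} separates two phenomena that coincide in dimension three. A contact structure can force exponentially many homotopy classes of closed orbits, with the same kind of uniform entropy bound as in \cite{A}, without forcing a horseshoe, a hyperbolic closed orbit, or a minimal set of positive entropy.

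Our construction needs a rank two group of units, and so it starts in dimension $7$.

\medskip
\noindent\textbf{Question 1:} Does every smooth Reeb flow on a closed $5$-manifold with exponential homotopical growth have a topological horseshoe?
\medskip

In the examples of Theorem \ref{main} all closed orbits are degenerate, and in those of Theorem \ref{five} the flow has a circle symmetry.

\medskip
\noindent\textbf{Question 2:} Can a non-degenerate Reeb flow on a contact manifold that forces entropy have no topological horseshoe?
\medskip

Finally, our proof uses in an essential way that the orbits carrying the homotopical growth do not wind around the base torus. This is not the case for the classes that force entropy on cosphere bundles of hyperbolic manifolds.

\medskip
\noindent\textbf{Question 3:} Does every Reeb flow on the cosphere bundle of a closed hyperbolic manifold of dimension at least $3$ have a topological horseshoe?

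\begin{thebibliography}{99}

\bibitem{A} M. R. R. Alves. Cylindrical contact homology and topological entropy. \emph{Geom. Topol.} 20 (2016), 3519--3569.

\bibitem{ACH} M. R. R. Alves, V. Colin and K. Honda. Topological entropy for Reeb vector fields in dimension three via open book decompositions. \emph{J. \'Ec. polytech. Math.} 6 (2019), 119--148.

\bibitem{AM} M. R. R. Alves and M. Meiwes. Dynamically exotic contact spheres in dimensions $\geq7$. \emph{Comment. Math. Helv.} 94 (2019), 569--622.

\bibitem{Ar} V. I. Arnold. Topological and ergodic properties of closed 1-forms with incommensurable periods. \emph{Funct. Anal. Appl.} 25 (1991), 81--90.

\bibitem{BT} A. V. Bolsinov and I. A. Taimanov. Integrable geodesic flows with positive topological entropy. \emph{Invent. Math.} 140 (2000), 639--650.

\bibitem{Bo} F. Bourgeois. A Morse--Bott approach to contact homology. PhD thesis, Stanford University, 2002.

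\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder. Compactness results in symplectic field theory. \emph{Geom. Topol.} 7 (2003), 799--888.

\bibitem{Bu} L. T. Butler. Toda lattices and positive-entropy integrable systems. \emph{Invent. Math.} 158 (2004), 515--549.

\bibitem{C} E. \c{C}ineli. A generalized pseudo-rotation with positive topological entropy. \emph{Bull. Lond. Math. Soc.} 57 (2025).

\bibitem{CGGM} E. \c{C}ineli, V. L. Ginzburg, B. Z. G\"urel and M. Mazzucchelli. Topics in symplectic dynamics: barcode entropy. arXiv:2605.25965.

\bibitem{CE} D. Cristofaro-Gardiner and O. Edtmair. Every Reeb flow on a closed three-manifold has a Birkhoff section. arXiv:2612.27157.

\bibitem{D} D. Dragnev. Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations. \emph{Comm. Pure Appl. Math.} 57 (2004), 726--763.

\bibitem{ET} Y. Eliashberg and W. Thurston. \emph{Confoliations}. University Lecture Series 13, Amer. Math. Soc., 1998.

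\bibitem{GHS} H. Geiges, J. Hedicke and M. Sa\u{g}lam. Contact structures that force entropy. arXiv:2612.39685.

\bibitem{HK} F. Hahn and Y. Katznelson. On the entropy of uniquely ergodic transformations. \emph{Trans. Amer. Math. Soc.} 126 (1967), 335--360.

\bibitem{He} M. Herman. Construction d'un diff\'eomorphisme minimal d'entropie topologique non nulle. \emph{Ergodic Theory Dynam. Systems} 1 (1981), 65--76.

\bibitem{Ho} H. Hofer. Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three. \emph{Invent. Math.} 114 (1993), 515--563.

\bibitem{HMS} U. Hryniewicz, A. Momin and P. A. S. Salom\~ao. A Poincar\'e--Birkhoff theorem for tight Reeb flows on $S^3$. \emph{Invent. Math.} 199 (2015), 333--422.

\bibitem{K} A. Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES} 51 (1980), 137--173.

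\bibitem{LS} Y. Lima and O. Sarig. Symbolic dynamics for three-dimensional flows with positive topological entropy. \emph{J. Eur. Math. Soc.} 21 (2019), 199--256.

\bibitem{MS} L. Macarini and F. Schlenk. Positive topological entropy of Reeb flows on spherizations. \emph{Math. Proc. Cambridge Philos. Soc.} 151 (2011), 103--128.

\bibitem{Ma} G. A. Margulis. Applications of ergodic theory to the investigation of manifolds of negative curvature. \emph{Funct. Anal. Appl.} 3 (1969), 335--336.

\bibitem{MNW} P. Massot, K. Niederkr\"uger and C. Wendl. Weak and strong fillability of higher dimensional contact manifolds. \emph{Invent. Math.} 192 (2013), 287--373.

\bibitem{S} A. J. Schwartz. A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds. \emph{Amer. J. Math.} 85 (1963), 453--458.

\bibitem{W} C. Wendl. Automatic transversality and orbifolds of punctured holomorphic curves in dimension four. \emph{Comment. Math. Helv.} 85 (2010), 347--407.

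\bibitem{Z} J. Zung. Reeb flows transverse to foliations. \emph{Geom. Topol.} 28 (2024).

\end{thebibliography}
\end{document}
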